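\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tM}{\widetilde{M}}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Universality of Milnor fibers of arrangements]
{Universality of Milnor fibers and\\
higher homotopy groups of arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be any finite $CW$-complex, of dimension $d$. We construct a
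hyperplane arrangement in $\PP^{7d+7}$, defined over $\Q$, such that
the suspension $\Sigma^{6d+7}K$ is a homotopy retract both of its
Milnor fiber and of the universal cover of its complement $M$. Hence
every finite spectrum is, up to a shift, a stable summand of the Milnor
fiber of an arrangement, and the homotopy groups of $\Sigma^{6d+7}K$
are direct summands of those of $M$.

The group $\pi_1(M)$ is free abelian. At the cost of further
suspensions, the universal cover may be made as highly connected as
one wishes. The main step exhibits the fivefold suspension of an
arbitrary complex subspace complement as a retract of a sixfold cyclic
cover of a hyperplane complement.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Consider an arrangement $\A$ of $n$ complex hyperplanes in
$\PP^{r-1}$, and let $Q$ be the product of their defining forms. Write
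$M=M(\A)$ for the complement, $\tM$ for its universal cover, and
$F=Q^{-1}(1)\subset \C^r$ for the Milnor fiber, which is a connected
$n$-fold cyclic cover of $M$.

The homotopy type of $M$ is severely constrained. Its cohomology is
torsion-free and combinatorial~\cite{OS}. It has a minimal
$CW$-structure \cite{DP1}, \cite{R2}. Its Hurewicz maps vanish in all
degrees greater than one~\cite{R1}, and its suspension is a wedge of
spheres~\cite{Sc}. One would like to know how much of this structure
passes to the {\em covers} of $M$, since these govern both twisted
homology and higher homotopy groups. We show here that, in the stable
sense, there is no restriction on their retracts: {\em every finite
complex occurs}.

\subsection{General position and beyond}
\label{i1}

For $\A$ in general position, Hattori~\cite{H} identified $M$ with a
skeleton of a torus, so that $\tM$ is a wedge of spheres. This picture
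was extended to generic sections of aspherical arrangements by
Papadima--Suciu~\cite{PS} and Dimca--Papadima \cite{DP1}, \cite{DP2}.
The paper~\cite{DP2}, our starting point, computes twisted homology
and character--abelianizations of higher homotopy groups in that
setting. It also treats partial genericity. Let $c(\A)$ be the least
number of linearly dependent defining forms of $\A$. If
\begin{equation}
\label{eq:girth}
c(\A)\ge p+2\, , \quad \text{with} \quad p\ge 2\, ,
\end{equation}
then $\pi_1(M)$ is free abelian, $\tM$ is $(p-1)$--connected, and in
degrees less than $p$ all twisted homology of $M$ is that of a torus;
see~\cite[Corollary 4.3]{DP2}.

Our main result, Theorem~\ref{thm:main}, describes what can happen
above this range. Let $K$ be a finite complex of dimension $d$, let
$p\ge 2$, and set $N=6d+2p+3$. Then there is an arrangement in
$\PP^{N+d}$, defined over $\Q$ and satisfying~\eqref{eq:girth},
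together with maps
\begin{equation}
\label{eq:main}
\Sigma^N K\longrightarrow \tM \longrightarrow F
\longrightarrow \Sigma^N K
\end{equation}
whose composite is homotopic to the identity. The middle arrow is the
covering projection. In particular, $\pi_q(\Sigma^NK)$ is a direct
summand of $\pi_q(M)$, for every $q$.

\subsection{Earlier work on Milnor fibers}
\label{i2}

Torsion in the homology of cyclic covers of $M$ was discovered by
Cohen--Denham--Suciu~\cite{CDS}. Denham--Suciu~\cite{DS} then obtained
torsion of any prime order in $H_*(F)$, and Yoshinaga~\cite{Y} found
$2$--torsion in $H_1(F)$. Milnor fibers may also be non-formal; see
Zuber~\cite{Zu} and Suciu~\cite{S1}. These examples rest on special
plane configurations, such as multinets. By~\eqref{eq:main}, any
stable phenomenon carried by a finite complex (torsion, Steenrod
operations, $K$--theory, and so on) is present in some $F$, and no
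triple points in a generic plane section are needed for this. See
Corollary~\ref{cor:main}.

The closest precedent known to us concerns general hypersurfaces.
Fern\'andez de Bobadilla~\cite{FB} realized the complement of any
analytic germ $\{f_1=\dots=f_k=0\}$, up to homotopy, as the Milnor
fiber of $\sum y_if_i$; see~\cite{S2} for recent applications. We also
use auxiliary variables. However, that polynomial is not a product of
linear forms, and a different mechanism is required.

\subsection{From subspaces to hyperplanes}
\label{i3}

Complements of {\em subspace} arrangements encode arbitrary finite
complexes, as one knows from Goresky--MacPherson~\cite{GM} and
Ziegler--\v{Z}ivaljevi\'c~\cite{ZZ}. In Theorem~\ref{thm:sub} we
transfer this flexibility to covers of hyperplane complements.

Given a finite union $Z$ of subspaces of a vector space $V$, we build
in Section~\ref{sec:real} a hyperplane arrangement in $V\times\C^s$
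such that
\begin{equation}
\label{eq:six}
Q=P^6 \quad \text{on} \quad Z\times \C^s\, ,
\end{equation}
where $P$ is a product of defining forms. The cover given by a sixth
root of $Q$ falls apart into six sheets over $Z$. This provides an
explicit map from that cover to $\Sigma(V\setminus Z)$.

The difficulty is to find a homotopy section of this map. We show in
Section~\ref{sec:tw} that, over $V\setminus Z$, the low-dimensional
homology and homotopy groups of the universal cover are annihilated by
a power of $(1-t_1)\cdots(1-t_s)$, for certain meridians $t_j$. In
Section~\ref{sec:retr}, this annihilator removes the obstruction to a
section. The fact that $6$ is not a prime power allows us to do so
without inverting any prime.

\subsection{What is left open}
\label{i4}

We do not know whether the number of suspensions in~\eqref{eq:main}
may be bounded independently of $d$. Our method says nothing about
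$H_1(F)$, and does not settle whether $b_1(F)$ is combinatorial. That
degree is much more rigid; see Xie--Yu--Zheng~\cite{XYZ}.

\section{Twisted homology away from a subspace arrangement}
\label{sec:tw}

\subsection{Covers and generic sections}
\label{subsec:prel}

A space $X$ is a {\em homotopy retract} of $Y$ if there are maps
$X\to Y\to X$ whose composite is homotopic to the identity. It is
enough that the composite be a homotopy equivalence.

Let $M'=\{Q\ne 0\}\subset\C^r$ be the central complement, so that
$M'\cong M\times\C^*$. When $6$ divides $n$, set
\[
M_6:=\{(w,\xi)\in M'\times\C^* \mid \xi^6=Q(w)\}/\C^*\, ,
\qquad \lambda\cdot(w,\xi)=(\lambda w,\lambda^{n/6}\xi)\, .
\]
The map $w\mapsto (w,1)$ gives a tower of connected covers,
\begin{equation}
\label{eq:tower}
\tM\longrightarrow F\longrightarrow M_6\longrightarrow M\, .
\end{equation}
By lifting, a simply connected complex which is a homotopy retract of
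$M_6$ is also a homotopy retract of $F$ and of $\tM$.

We need the Zariski--Lefschetz theorem of Hamm--L\^e~\cite{HL}: for a
generic linear subspace $\PP^k\subset\PP^{r-1}$, the pair
$(M,M\cap\PP^k)$ is $k$--connected. If~\eqref{eq:girth} holds, the
section by a generic $\PP^p$ is in general position, so its complement
has the homotopy type of the $p$--skeleton of a torus~\cite{H}. This
explains why $\pi_1(M)$ is then free abelian and $\tM$ is
$(p-1)$--connected.

\subsection{Block arrangements}
\label{subsec:block}

Let $V=\C^{\ell}$, and let $B$ be a finite set with a distinguished
element $b_0$. For each $j=1,\dots,s$, choose distinct linear forms
$w_{j,b}\in V^*$, $b\in B$, with $w_{j,b_0}=0$. The associated
{\em block arrangement} $\A$ is defined on $V\times\C^s$ by the forms
\begin{equation}
\label{eq:forms}
\alpha_{j,b}(v,z):=z_j+w_{j,b}(v)\, ,\qquad 1\le j\le s\, ,\ b\in B\, .
\end{equation}
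The forms with a given $j$ make up the $j$-th {\em block}. This block
is {\em degenerate} at $v\in V$ if $w_{j,b}(v)=0$ for some $b\ne b_0$.

In what follows, $Z\subset V$ is the union of a finite, nonempty family
of proper linear subspaces.

\begin{definition}
\label{def:adapted}
The block arrangement $\A$ is {\em $\kappa$--adapted} to $Z$ if:
\begin{enumerate}
\item \label{ad1} at each point of $V\setminus Z$, at most $\kappa$
blocks are degenerate;
\item \label{ad2} equation~\eqref{eq:six} holds, for some product $P$
of forms~\eqref{eq:forms}.
\end{enumerate}
\end{definition}

The second condition forces $n=6\deg P$. For instance, if $Z=\{0\}$ and
each block consists of six generic forms, then $\A$ is
$5\ell$--adapted, with $P=z_1\cdots z_s$. As in this example, we will
need $\kappa$ to stay bounded while $s$ grows.

Set $G:=H_1(M')=\Z^n$, written multiplicatively, and $\Lambda:=\Z G$.
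Let $t_j\in G$ be the meridian of the hyperplane $z_j=0$. For
$T\subset\{1,\dots,s\}$, put
\[
f_T:=\prod_{j\in T}(1-t_j)\, ,\qquad \text{and let}\qquad
f:=\prod_{j=1}^s(1-t_j)\, .
\]
Denote by $\pr:M'\to V$ the projection and by $Y\to M'$ the universal
abelian cover. Let $M^{\circ}\subset M'$ and $Y^{\circ}\subset Y$ be
the preimages of $V\setminus Z$.

\begin{lemma}
\label{lem:van}
Assume that $\A$ is $\kappa$--adapted to $Z$, and that
$|T|=\kappa+2\ell$. Then $H_i(Y^{\circ})$ is annihilated by a power of
$f_T$, for all $i<2\ell$.
\end{lemma}

\begin{proof}
View $L:=\Lambda[f_T^{-1}]$ as a local system on $M'$. The fiber of
$\pr$ over $v\in V\setminus Z$ is a product of punctured lines,
\[
M'_v=C_1\times\dots\times C_s\, ,\qquad
C_j=\C\setminus\{-w_{j,b}(v)\mid b\in B\}\, .
\]
Let $T_v\subset T$ consist of those indices whose blocks are not
degenerate at $v$, so that $|T_v|\ge 2\ell$. For $j\in T_v$, a small
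loop around $0$ in $C_j$ has class $t_j$ in $G$.

Write $C_J=\prod_{j\in J}C_j$. We claim that $H_i(C_J;L)=0$ for
$i<|J\cap T_v|$. Argue by induction on $|J|$, with the spectral
sequence
\[
E^2_{a,b}=H_a\big(C_j;H_b(C_{J\setminus j};L)\big)
\Longrightarrow H_{a+b}(C_J;L)\, .
\]
The coefficients are $\Lambda[f_T^{-1}]$--modules, on which
$\pi_1(C_j)$ acts through $G$. If $j\in T_v$, then $1-t_j$ is
invertible on them, so the column $a=0$ vanishes. The claim follows.
In particular, $H_i(M'_v;L)=0$ for $i<2\ell$.

The map $\pr$ need not be a fibration, so we pass to compact supports.
By base change and Poincar\'e duality,
\[
(R^b\pr_!L)_v=H^b_c(M'_v;L)=H_{2s-b}(M'_v;L)=0\, ,
\]
for $v\notin Z$ and $b>2s-2\ell$. The compactly supported cohomology of
any sheaf on $V\setminus Z$ vanishes above degree $2\ell$. The Leray
spectral sequence therefore gives $H^k_c(M^{\circ};L)=0$ for $k>2s$.
Poincar\'e duality on $M^{\circ}$, of real dimension $2s+2\ell$, now
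yields
\[
H_i(Y^{\circ})[f_T^{-1}]=H_i(M^{\circ};L)=0\, ,\quad\text{for}\quad
i<2\ell\, .
\]
Finally, $H_i(Y^{\circ})$ is a finitely generated $\Lambda$--module,
because $\Lambda$ is noetherian and the variety $M^{\circ}$ has the
homotopy type of a finite complex.
\end{proof}

\subsection{From homology to homotopy}
\label{subsec:serre}

Modules annihilated by a power of $f$ are not closed under tensor
products. We therefore keep track of how many of the $t_j$ act
nontrivially. What follows is a quantitative variant of Serre's
argument for classes of abelian groups~\cite{Se}, and of its familiar
adaptation to nilpotent actions.

Let $\Z^s$ be the free abelian group on $t_1,\dots,t_s$. Denote by
$\CC_k$ the class of $\Z^s$--modules having a finite filtration such
that, on each successive quotient, at most $k$ of the $t_j$ act
nontrivially.

\begin{lemma}
\label{lem:class}
The classes $\CC_k$ have the following properties.
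\begin{enumerate}
\item \label{c1} $\CC_k$ is closed under submodules, quotients and
extensions. If $E\in\CC_k$ and $E'\in\CC_{k'}$, then $E\otimes_{\Z}E'$
and $\tor^{\Z}_1(E,E')$, with the diagonal action, belong to
$\CC_{k+k'}$.
\item \label{c2} Let $k<s$. If $E$ is annihilated by a power of $f_T$
for every $T$ with $|T|=k+1$, then $E\in\CC_k$.
\item \label{c3} Let $k<s$. Then every module in $\CC_k$ is annihilated
by a power of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~\eqref{c1}. For the first assertion, use induced filtrations. The
two functors are half-exact in each variable, so the second assertion
reduces to the case of filtrations of length one. There it is clear.

Part~\eqref{c2}. For each set $U$ of $k$ indices, let $I_U$ be the ideal
generated by the $1-t_j$ with $j\notin U$. Choose one such generator
from every $I_U$. The indices which occur are not contained in any $U$,
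so there are at least $k+1$ of them. Hence $I:=\prod_U I_U$ lies in the
ideal generated by the $f_T$, and $I^eE=0$ for some $e$. Multiplying
$E$ by the factors $I_U$ of $I^e$, one at a time, gives the required
filtration.

Part~\eqref{c3}. Some $t_j$ acts trivially on each successive quotient,
so $f$ annihilates each of them.
\end{proof}

\begin{lemma}
\label{lem:hur}
Let $\Z^s$ act on a simply connected space $W$. If $H_i(W)\in\CC_C$ for
all $i\le q_0$, then $\pi_q(W)\in\CC_{(q+1)!\,C}$ for $2\le q\le q_0$.
\end{lemma}

\begin{proof}
Call a connected $\Z^s$--space {\em $k$--small} if its $i$-th homology
group lies in $\CC_{ik}$, for every $i$. In an equivariant fibration
over a simply connected base, $\Z^s$ acts on the homology of the fiber,
so it also makes sense to ask that the fiber be $k$--small. If base and
fiber are $k$--small, then so is the total space. Indeed, the term
$E^2_{a,b}$ of the Serre spectral sequence lies in $\CC_{(a+b)k}$, by
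universal coefficients and Lemma~\ref{lem:class}\eqref{c1}.

Next, $K(E,q)$ is $k$--small for $E\in\CC_k$ and $q\ge 2$. When at most
$k$ of the $t_j$ act nontrivially on $E$, this holds by functoriality.
The general case follows by induction on the length of the filtration,
since short exact sequences of modules give equivariant fibrations.

Let $\{W_q\}$ be the functorial Postnikov tower of the singular complex
of $W$. Assume inductively that $\pi_i(W)\in\CC_{q!\,C}$ for $i<q$. By
the above, $W_{q-1}$ is $(q!\,C)$--small. The relative Hurewicz theorem
gives an equivariant exact sequence
\[
H_{q+1}(W_{q-1})\longrightarrow\pi_q(W)\longrightarrow H_q(W)\, ,
\]
whose outer terms belong to $\CC_{(q+1)!\,C}$.
\end{proof}

\begin{corollary}
\label{cor:kill}
Let $\A$ be $\kappa$--adapted to $Z$. Assume that $\pi_1(M)$ is
abelian, that $Z$ has complex codimension at least $2$, and that
\begin{equation}
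\label{eq:large}
s\ge (2\ell)!\,(\kappa+2\ell)\, .
\end{equation}
Then $Y$ and $Y^{\circ}$ are simply connected, and $\pi_q(Y^{\circ})$
is annihilated by a power of $f$, for $2\le q<2\ell$.
\end{corollary}

\begin{proof}
The manifold $Y$ is the universal cover of $M'$. Its open subset
$Y^{\circ}$ is the complement of finitely many closed submanifolds of
real codimension at least $4$, so it is simply connected as well. Set
$C=\kappa+2\ell-1$. By Lemmas~\ref{lem:van}
and~\ref{lem:class}\eqref{c2}, $H_i(Y^{\circ})\in\CC_C$ for $i<2\ell$.
By Lemma~\ref{lem:hur}, $\pi_q(Y^{\circ})\in\CC_{(2\ell)!\,C}$ for
$q<2\ell$. Since $(2\ell)!\,C<s$, Lemma~\ref{lem:class}\eqref{c3}
applies.
\end{proof}

\section{A retraction of the sixfold cover}
\label{sec:retr}

\subsection{A model for the suspension}
\label{subsec:model}

Consider the space
\[
X:=(V\times\R)\setminus\big(Z\times\{\tfrac12\}\big)\, ,
\]
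and its cover by the two open subsets
\[
X^-:=(V\times\R)\setminus\big(Z\times[\tfrac12,\infty)\big)\, ,\qquad
X^+:=(V\times\R)\setminus\big(Z\times(-\infty,\tfrac12]\big)\, .
\]
Moving the last coordinate linearly deforms $X^-$ onto $V\times\{0\}$
and $X^+$ onto $V\times\{1\}$. Thus both are contractible. Their
intersection is $(V\setminus Z)\times\R$, whence
$X\simeq\Sigma(V\setminus Z)$. By excision, the map
\begin{equation}
\label{eq:iota}
\iota:(V,V\setminus Z)\longrightarrow (X,X^+)\, ,\qquad
\iota(v)=(v,0)\, ,
\end{equation}
induces an isomorphism in homology.

Let $\A$ be $\kappa$--adapted to $Z$. Define
\begin{equation}
\label{eq:rho}
\rho:M_6\longrightarrow X\, ,\qquad
\rho(v,z,\xi):=\Big(\frac{v}{z_1}\, ,\
\Big|\frac{P(v,z)}{\xi}-1\Big|\Big)\, .
\end{equation}
The formula is $\C^*$--invariant. If $v\in Z$, then $P/\xi$ is a sixth
root of unity, by~\eqref{eq:six}, so the second coordinate is either
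$0$ or at least $1$. Hence $\rho$ does take values in $X$. Points with
$v\notin Z$ are sent to $X^+$.

\subsection{An arithmetic observation}
\label{subsec:arith}

Let $\deg:G\to\Z$ send every meridian to $1$. Define an additive map
$\varepsilon:\Lambda\to\Z$ on group elements by
$\varepsilon(\gamma)=1$ if $6$ divides $\deg\gamma$, and
$\varepsilon(\gamma)=0$ otherwise.

\begin{lemma}
\label{lem:six}
For every $e\ge 1$, there is $h\in f^e\Lambda$ with $\varepsilon(h)=1$.
\end{lemma}

\begin{proof}
The integers $\varepsilon(t_1^{-a}f^e)$, for $0\le a\le 5$, are the six
coefficients of $(1-t)^{se}$ in $\Z[t]/(t^6-1)$. Suppose that a prime
divides all of them. In an algebraically closed field of that
characteristic, every sixth root of unity would then equal $1$. But
$-1\ne 1$ in odd characteristic, and there are nontrivial cube roots of
unity in characteristic $2$. So these integers generate $\Z$.
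\end{proof}

\begin{theorem}
\label{thm:retr}
Keep the hypotheses of Corollary~\ref{cor:kill}. Assume moreover that
$V\setminus Z$ is homotopy equivalent to a double suspension
$A=\Sigma^2A_0$, where $A_0$ is a finite complex and $\dim A<2\ell$.
Then the map~\eqref{eq:rho} has a homotopy section. In particular,
$\Sigma(V\setminus Z)$ is a homotopy retract of $M_6$.
\end{theorem}

\begin{proof}
Choose a continuous sixth root $\xi$ of $Q$ on $Y$. It defines a map
$Y\to M_6$. Composing with $\rho$, we get a map of pairs
$\tilde\rho:(Y,Y^{\circ})\to(X,X^+)$. A deck transformation
$\gamma\in G$ multiplies $\xi$ by $\zeta^{\deg\gamma}$, where $\zeta$
is a primitive sixth root of unity.

Let $CA$ be the cone on $A$. Since $A$ is a double suspension, the pair
$(Y,Y^{\circ})$ gives an exact sequence of abelian groups of homotopy
classes,
\begin{equation}
\label{eq:puppe}
[\Sigma A,Y]\longrightarrow[(CA,A),(Y,Y^{\circ})]
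\stackrel{\partial}{\longrightarrow}[A,Y^{\circ}]\, .
\end{equation}
Base points may be ignored, as $Y$ and $Y^{\circ}$ are simply
connected. Deck transformations therefore make~\eqref{eq:puppe} a
sequence of $\Lambda$--modules. The map $\tilde\rho$ carries it to the
corresponding sequence of groups for $(X,X^+)$. There the first arrow
is an isomorphism, since $X^+$ is contractible. We obtain an additive
map
\[
\tilde\rho_*:[(CA,A),(Y,Y^{\circ})]\longrightarrow
[(CA,A),(X,X^+)]=[\Sigma A,X]\, .
\]

Extend a homotopy equivalence $A\to V\setminus Z$ to a map
$\psi:(CA,A)\to(V,V\setminus Z)$. By \S\ref{subsec:model}, the element
$\theta\in[\Sigma A,X]$ given by $\iota\circ\psi$ is a homology
isomorphism between simply connected spaces. It is thus a homotopy
equivalence.

The projection $\pr$ has a continuous section,
\[
v\longmapsto\big(v,R(v),\dots,R(v)\big)\, ,\qquad
R(v):=1+\sum_{j,b}|w_{j,b}(v)|\, .
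\]
Lift it to a map $\tau:V\to Y$. The set $Z$ is connected, so $P/\xi$
is a constant sixth root of unity on $\tau(Z)$. We choose the lift so
that this constant is $1$. Let $\sigma$ be the class of
$\tau\circ\psi$ in the middle term of~\eqref{eq:puppe}. We claim that
\begin{equation}
\label{eq:eval}
\tilde\rho_*(h\sigma)=\varepsilon(h)\,\theta\, ,\quad
\text{for all}\quad h\in\Lambda\, .
\end{equation}

It suffices to take $h=\gamma\in G$. We have
$\tilde\rho\gamma\tau(v)=(v/R(v),\varphi_{\gamma}(v))$, where
$\varphi_{\gamma}$ is continuous on $V$ and equals
$|\zeta^{-\deg\gamma}-1|$ on $Z$. If $6$ does not divide $\deg\gamma$,
the whole image lies in $X^+$, and the class is zero. If $6$ divides
$\deg\gamma$, then $\varphi_{\gamma}$ vanishes on $Z$. The
straight-line homotopy from $\tilde\rho\gamma\tau$ to $\iota$ only
rescales $v$ by positive factors, and keeps the last coordinate equal
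to $0$ over $Z$. It is therefore a homotopy of maps
$(V,V\setminus Z)\to(X,X^+)$. This proves~\eqref{eq:eval}.

The skeleta of $A_0$ give a finite filtration of $[A,Y^{\circ}]$, whose
quotients are subquotients of finite sums of the modules
$\pi_q(Y^{\circ})$, with $2\le q<2\ell$. By Corollary~\ref{cor:kill},
$f^e\partial\sigma=0$ for some $e\ge 1$. Take $h\in f^e\Lambda$ as in
Lemma~\ref{lem:six}. Then $\partial(h\sigma)=0$, so $h\sigma$ comes
from a map $\beta:\Sigma A\to Y$. By~\eqref{eq:eval},
$\tilde\rho\circ\beta\simeq\theta$. Projecting $\beta$ to $M_6$
completes the proof.
\end{proof}

\section{Realization of subspace complements}
\label{sec:real}

\subsection{Cubical blocks}
\label{subsec:cube}

Let $Z=Z_1\cup\dots\cup Z_k$ be a union of proper linear subspaces of
$\C^m$, with $k\ge 1$, and let $p\ge 2$. We regard $Z$ as a subset of
$V:=\C^m\oplus\C^p$, with coordinates $(x,y)$. Thus $\ell=m+p$.

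Each block will be modeled on a $k$--cube. Along any edge direction,
the even and the odd vertices of a cube have the same projection. This
device is classical in discrete tomography, where it goes back to
Lorentz~\cite{Lo}. We give each odd vertex multiplicity $5$, and use
the variables $y$ to separate the five copies, in the spirit of the
polarization from~\cite{DS}.

Let $B$ be the set of pairs $b=(I,a)$, where $I\subset\{1,\dots,k\}$,
with $a=1$ if $|I|$ is even and $1\le a\le 5$ if $|I|$ is odd. Set
$b_0=(\emptyset,1)$. For $1\le j\le s$, choose linear forms
\[
u_{j,i}\in(\C^m)^*\ \text{ vanishing on } Z_i \quad (1\le i\le k)\, ,
\qquad g_{j,b}\in(\C^p)^*\quad (b\ne b_0)\, ,
\]
and put $g_{j,b_0}=0$. These parameters range over a vector space,
which is defined over $\Q$ if the $Z_i$ are. For $b=(I,a)$, define
\begin{equation}
\label{eq:cube}
w_{j,b}(x,y):=\sum_{i\in I}u_{j,i}(x)+g_{j,b}(y)\, .
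\end{equation}

\begin{lemma}
\label{lem:cube}
Let $s\ge p+1$. For generic parameters, the forms~\eqref{eq:cube}
define a block arrangement $\A$ such that:
\begin{enumerate}
\item \label{q1} $c(\A)\ge p+2$;
\item \label{q2} $\A$ is $\kappa$--adapted to $Z$, with
$\kappa=\ell\,|B|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We impose finitely many Zariski open conditions on the parameters. It
is enough to see that each one can be satisfied.

Part~\eqref{q1}. Fix $p+1$ of the forms $\alpha_{j,b}$. Let $E$ be the
space of coefficient vectors $(c_{j,b})$, supported on these forms,
whose sum over every block is zero. Then $\dim E\le p$. Looking at the
variables $z$ and $y$, we see that any linear relation among the chosen
forms lies in the kernel of
\[
E\longrightarrow(\C^p)^*\, ,\qquad
(c_{j,b})\longmapsto\sum c_{j,b}\,g_{j,b}\, .
\]
An element of $E$ is determined by its coordinates with $b\ne b_0$.
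Hence every linear map $E\to(\C^p)^*$ arises from some choice of the
$g_{j,b}$, and the generic one is injective. In particular, the forms
$\alpha_{j,b}$ are distinct.

Part~\eqref{q2}. Fix $b=(I,a)\ne b_0$. Then $I$ is nonempty, so
$Z_I:=\bigcap_{i\in I}Z_i$ is contained in $Z$. As the parameters vary,
the forms $w_{1,b},\dots,w_{s,b}$ range independently over the
annihilator of $Z_I$ in $V^*$. Generically, any $\ell$ of them span
this annihilator. So fewer than $\ell$ of them vanish at any given
$v\notin Z$. Summing over $b$ gives
Definition~\ref{def:adapted}\eqref{ad1}.

For the remaining condition, set
\[
P:=\prod_{j=1}^s\ \prod_{|I|\ \mathrm{odd}}\alpha_{j,(I,1)}\, .
\]
On $Z_i\times\C^s$, the forms $g_{j,b}$ and $u_{j,i}$ vanish. So the
restriction of $\alpha_{j,(I,a)}$ does not depend on $a$, and does not
change when $i$ is added to or removed from $I$. This last operation
exchanges even and odd subsets. The factors of $Q$ with $|I|$ even
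therefore multiply to $P$, and those with $|I|$ odd multiply to $P^5$.
Thus $Q=P^6$ on $Z_i\times\C^s$, for each $i$.
\end{proof}

\begin{theorem}
\label{thm:sub}
Let $Z\subset\C^m$ be the union of a finite, nonempty family of proper
linear subspaces, and let $p\ge 2$. There is a hyperplane arrangement
$\A$, with $|\A|$ divisible by $6$ and $c(\A)\ge p+2$, such that
\[
\Sigma^{2p+1}(\C^m\setminus Z)
\]
is a homotopy retract of $M_6$, of $F$, and of $\tM$. If the subspaces
are defined over $\Q$, then $\A$ may be taken to be defined over $\Q$.
\end{theorem}

\begin{proof}
The number $\kappa$ from Lemma~\ref{lem:cube} does not depend on $s$.
We may thus choose $s$ satisfying~\eqref{eq:large}, and then choose
generic parameters, rational if the $Z_i$ are. By
\S\ref{subsec:prel}, $\pi_1(M)$ is abelian. The codimension of $Z$ in
$V$ is greater than $p$. Moreover,
\[
V\setminus Z=\big((\C^m\setminus Z)\times\C^p\big)\cup
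\big(\C^m\times(\C^p\setminus 0)\big)
\]
has the homotopy type of the join $(\C^m\setminus Z)*S^{2p-1}$, that
is, of $\Sigma^{2p}(\C^m\setminus Z)$. The space
$\C^m\setminus Z\simeq S^{2m-1}\setminus Z$ has the homotopy type of a
finite complex of dimension less than $2m$. All hypotheses of
Theorem~\ref{thm:retr} are therefore satisfied, which settles the case
of $M_6$. The other two cases follow by lifting
along~\eqref{eq:tower}.
\end{proof}

\section{Finite complexes and higher homotopy groups}
\label{sec:fin}

\subsection{Encoding a complex by subspaces}
\label{subsec:enc}

We use two classical facts. The first is Spanier--Whitehead
duality~\cite{SW}. If $W$ is a nonempty proper subpolyhedron of $S^e$,
then the suspension spectrum of $S^e\setminus W$ is $\Sigma^{e-1}DW$,
where $D$ is the duality functor on finite spectra. The second is
Freudenthal's theorem. Every stable map from a finite complex of
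dimension at most $2k+1$ to a $k$--connected complex comes from an
actual map.

The next lemma is a version, with control on dimensions, of the
standard passage from simplicial complexes to coordinate subspaces;
compare \cite{GM}, \cite{ZZ}.

\begin{lemma}
\label{lem:enc}
Let $K$ be a nonempty finite complex of dimension $d$, and set
$m=4d+2$. There is a finite union $Z\subset\C^m$ of rational subspaces,
of dimension at most $2d+1$, such that $\Sigma^{6d+2}K$ is a stable
retract of $\C^m\setminus Z$.
\end{lemma}

\begin{proof}
Up to homotopy, $K$ is a $d$--dimensional subpolyhedron of $S^{2d+1}$.
The exterior of a regular neighborhood of $K$ is a compact manifold,
all of whose components have nonempty boundary. Hence
$S^{2d+1}\setminus K$ is homotopy equivalent to a finite simplicial
complex $L$ of dimension at most $2d$.

Assign vectors $a_x\in\Q^m$ to the vertices $x$ of $L$, so that any $m$
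or fewer of them are independent. Let $Z$ be the union, over all
simplices of $L$, of the complex spans of their vectors. Two simplices
have at most $m$ vertices between them. So every nonzero point of $Z$
has a unique expression $\sum\lambda_xa_x$ whose support is a simplex
of $L$.

Set $W:=Z\cap S^{2m-1}$. In barycentric coordinates, define maps
$L\to W\to L$ by
\[
(\lambda_x)\longmapsto
\frac{\sum\lambda_xa_x}{\|\sum\lambda_xa_x\|}\, ,\qquad
\sum\lambda_xa_x\longmapsto
\Big(\frac{|\lambda_x|}{\sum_{x'}|\lambda_{x'}|}\Big)_x\, .
\]
They are continuous, and their composite is the identity. Therefore
$DL$ is a retract of $DW$. By duality, $DL\simeq\Sigma^{-2d}K$ and
$DW\simeq\Sigma^{2-2m}(\C^m\setminus Z)$, as spectra. It remains to
note that $2m-2-2d=6d+2$.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $K$ be a nonempty finite $CW$-complex of dimension $d$. Let
$p\ge 2$, and set $N:=6d+2p+3$. There is an essential arrangement $\A$
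in $\PP^{N+d}$, defined over $\Q$, with $|\A|$ divisible by $6$, such
that:
\begin{enumerate}
\item \label{m1} $c(\A)\ge p+2$; in particular, $\pi_1(M)$ is free
abelian and $\pi_q(M)=0$ for $1<q<p$;
\item \label{m2} $\Sigma^NK$ is a homotopy retract of the sixfold cover
$M_6$, of the Milnor fiber $F$, and of the universal cover $\tM$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $Z\subset\C^m$ as in Lemma~\ref{lem:enc}, and put
$X=\Sigma^{2p+1}(\C^m\setminus Z)$. Then $\Sigma^NK$ is a stable
retract of $X$. Since $Z$ has complex codimension at least $2d+1$, the
space $\C^m\setminus Z$ is $4d$--connected. So both $X$ and
$\Sigma^NK$ are $k$--connected, where $k=4d+2p+1$. Both have the
homotopy type of finite complexes of dimension at most
$8d+2p+4\le 2k+1$. By Freudenthal's theorem, the two stable maps of the
retraction come from actual maps $\Sigma^NK\to X\to\Sigma^NK$. Their
composite induces the identity in homology, so it is a homotopy
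equivalence.

Theorem~\ref{thm:sub} now gives a rational arrangement $\A_1$, with
$c(\A_1)\ge p+2$, such that $\Sigma^NK$ is a homotopy retract of
$M_6(\A_1)$. Its rank is at least the number $s$ of blocks, which
exceeds $N+d+1$ by~\eqref{eq:large}. Let $\A$ be the section of $\A_1$
by a generic rational $\PP^{N+d}$. Then $\A$ is essential, has the same
number of hyperplanes as $\A_1$, and satisfies $c(\A)\ge p+2$. This
gives Part~\eqref{m1}; see \S\ref{subsec:prel}.

By the Zariski--Lefschetz theorem, the pair $(M_6(\A_1),M_6(\A))$ is
$(N+d)$--connected. Since $\dim\Sigma^NK=N+d$, the map
$\Sigma^NK\to M_6(\A_1)$ may be deformed into $M_6(\A)$. Restricting
the retraction, we see that $\Sigma^NK$ is a homotopy retract of
$M_6(\A)$. Part~\eqref{m2} follows by lifting along~\eqref{eq:tower}.
\end{proof}

\subsection{Consequences}
\label{subsec:cons}

Let $\pi=\pi_1(M)$. Since $H_1(M)$ is free, the character $\pi\to\Z/6$
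which defines $M_6$ lifts to a character $\nu:\pi\to\Z$. We may then
form the integral versions of the character--abelianizations
from~\cite{DP2}.

\begin{corollary}
\label{cor:main}
Let $K$, $N$ and $\A$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item \label{k1} The suspension spectrum of $\Sigma^NK$ is a wedge
summand of those of $F$ and $\tM$. Every finite spectrum is thus, up to
a shift, a stable summand of the Milnor fiber of an arrangement.
\item \label{k2} For any generalized cohomology theory $E$, the graded
group $\widetilde{E}^{*-N}(K)$ is a direct summand of
$\widetilde{E}^*(F)$ and of $\widetilde{E}^*(\tM)$, compatibly with all
stable operations.
\item \label{k3} For all $q\ge 2$, the abelian group $\pi_q(\Sigma^NK)$
is a direct summand of $\pi_q(M)$, and also of
$\pi_q(M)\otimes_{\nu}\Z[t^{\pm 1}]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts~\eqref{k1} and~\eqref{k2}. Retracts of spectra are wedge
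summands, and every finite spectrum is a shift of the suspension
spectrum of a finite complex.

Part~\eqref{k3}. We have $\pi_q(M)=\pi_q(M_6)$, which gives the first
assertion. As $\Sigma^NK$ is simply connected, the retraction
$\pi_q(M_6)\to\pi_q(\Sigma^NK)$ factors through the coinvariants of
$\ker\nu\subset\pi_1(M_6)$. The tensor product in question is a direct
sum of copies of these coinvariants.
\end{proof}

\begin{example}
\label{ex:moore}
Let $\Gamma$ be a finitely generated abelian group. Take $p=2$, and let
$K$ be a connected $2$--complex with $H_1(K)=\Gamma$. We obtain an
arrangement in $\PP^{21}$, with abelian fundamental group, for which
$\Gamma$ is a direct summand of $\pi_{20}(M)$. The Hurewicz map of $F$
sends this summand isomorphically onto a direct summand of $H_{20}(F)$,
whereas the Hurewicz map of $M$ kills it, by~\cite{R1}.
\end{example}

\begin{example}
\label{ex:cp2}
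For $K=\PP^2$ and $p=2$, the operation
\[
Sq^2:H^{33}(F;\Z/2)\longrightarrow H^{35}(F;\Z/2)
\]
is nonzero, and likewise for $\tM$. So no suspension of $F$ or of $\tM$
is a wedge of spheres and Moore spaces, although $\Sigma M$ is a wedge
of spheres.
\end{example}

\begin{thebibliography}{00}

\bibitem{CDS} D. Cohen, G. Denham and A. Suciu:
Torsion in Milnor fiber homology,
{\em Algebr. Geom. Topol.} \textbf{3} (2003), 511--535.

\bibitem{DS} G. Denham and A. Suciu:
Multinets, parallel connections, and Milnor fibrations of arrangements,
{\em Proc. London Math. Soc.} \textbf{108} (2014), 1435--1470.

\bibitem{DP1} A. Dimca and S. Papadima:
Hypersurface complements, Milnor fibers and higher homotopy groups of
arrangements, {\em Ann. Math.} \textbf{158} (2003), 473--507.

\bibitem{DP2} A. Dimca and S. Papadima:
Equivariant chain complexes, twisted homology and relative minimality
of arrangements,
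{\em Ann. Sci. \'Ecole Norm. Sup.} \textbf{37} (2004), 449--467.

\bibitem{FB} J. Fern\'andez de Bobadilla:
On homotopy types of complements of analytic sets and Milnor fibres,
{\tt arXiv:0907.2176}.

\bibitem{GM} M. Goresky and R. MacPherson:
``Stratified Morse theory'', Springer-Verlag, 1988.

\bibitem{HL} H. Hamm and L\^e D. T.:
Un th\'eor\`eme de Zariski du type de Lefschetz,
{\em Ann. Sci. \'Ecole Norm. Sup.} \textbf{6} (1973), 317--355.

\bibitem{H} A. Hattori:
Topology of $\C^n$ minus a finite number of affine hyperplanes in
general position,
{\em J. Fac. Sci. Univ. Tokyo} \textbf{22} (1975), 205--219.

\bibitem{Lo} G. G. Lorentz:
A problem of plane measure,
{\em Amer. J. Math.} \textbf{71} (1949), 417--426.

\bibitem{PS} S. Papadima and A. Suciu:
Higher homotopy groups of complements of complex hyperplane
arrangements, {\em Adv. Math.} \textbf{165} (2002), 71--100.

\bibitem{OS} P. Orlik and L. Solomon:
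Combinatorics and topology of complements of hyperplanes,
{\em Invent. Math.} \textbf{56} (1980), 167--189.

\bibitem{R1} R. Randell:
Homotopy and group cohomology of arrangements,
{\em Topology Appl.} \textbf{78} (1997), 201--213.

\bibitem{R2} R. Randell:
Morse theory, Milnor fibers and minimality of hyperplane arrangements,
{\em Proc. Amer. Math. Soc.} \textbf{130} (2002), 2737--2743.

\bibitem{Sc} C. Schaper:
Suspensions of affine arrangements,
{\em Math. Ann.} \textbf{309} (1997), 463--473.

\bibitem{Se} J.-P. Serre:
Groupes d'homotopie et classes de groupes ab\'eliens,
{\em Ann. Math.} \textbf{58} (1953), 258--294.

\bibitem{SW} E. H. Spanier and J. H. C. Whitehead:
Duality in homotopy theory,
{\em Mathematika} \textbf{2} (1955), 56--80.

\bibitem{S1} A. Suciu:
Hyperplane arrangements with non-formal Milnor fibers,
{\em preprint} {\tt arXiv:2603.07301}.

\bibitem{S2} A. Suciu:
Highly connected non-formal Milnor fibers via polyhedral products,
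{\em preprint} {\tt arXiv:2605.09254}.

\bibitem{XYZ} B. Xie, C. Yu and Z. Zheng:
Monodromy eigenvalues of Milnor fibers for line arrangements,
{\em preprint} {\tt arXiv:2609.06416}.

\bibitem{Y} M. Yoshinaga:
Double coverings of arrangement complements and $2$-torsion in Milnor
fiber homology, {\em Eur. J. Math.} \textbf{6} (2020), 1097--1109.

\bibitem{ZZ} G. M. Ziegler and R. T. \v{Z}ivaljevi\'c:
Homotopy types of subspace arrangements via diagrams of spaces,
{\em Math. Ann.} \textbf{295} (1993), 527--548.

\bibitem{Zu} H. Zuber:
Non-formality of Milnor fibres of line arrangements,
{\em Bull. London Math. Soc.} \textbf{42} (2010), 905--911.

\end{thebibliography}
\end{document}
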